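\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[theorem]
\newtheorem{example}{Example}

\newcommand{\proofend}{$\Box$\bigskip}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\Scal}{{\rm Scal}}

\begin{document}

\title{Non-existence of closed hypersurfaces with $\Ric<n-2$ in $S^{n+1}$ for $n\geq 4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Efimov's theorem \cite{Ef}, that no complete surface in $\R^3$ has curvature bounded above by a negative constant, has led to a series of estimates for the largest Ricci curvature of a hypersurface in a Euclidean space or a sphere, see \cite{S-X, Sm, H-V}. Here a closed hypersurface is a smooth immersion of a closed connected manifold $M^n$ into the unit sphere $S^{n+1}\subset\R^{n+2}$. Ricci curvature is evaluated on unit vectors and equals $n-1$ for the equator. For instance, the products of round spheres
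$$
C_{p,q}=S^p\left(\sqrt{\frac{p-1}{n-2}}\right)\times S^q\left(\sqrt{\frac{q-1}{n-2}}\right),\qquad p+q=n,\quad p,q\geq 2,
$$
are closed hypersurfaces with $\Ric\equiv n-2$.

The spherical form of Efimov's inequality, $\sup\Ric\geq n-2$, was studied by Smyth \cite{Sm}; for minimal hypersurfaces it is a theorem of Hasanis and Vlachos \cite{H-V}. If a closed hypersurface violates it, then its Gauss image is positively curved, and this forces the universal cover of $M$ to be a homotopy sphere of odd dimension. In that remaining case the topological argument does not even exclude $\Ric<0$, and metrics with $\Ric<0$ exist on every manifold of dimension at least three \cite{Lo}. We prove the inequality for all $n\geq 4$, with no assumption on the topology, and determine the cases of equality. For $n=3$ we exclude $\Ric\leq 0$ as well, but obtain the constant $2/3$ rather than $1$, see Theorem \ref{three}.

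\begin{theorem} \label{main}
Let $n\geq 4$. A closed hypersurface of $S^{n+1}$ with $\Ric\leq n-2$ has image congruent to one of the products $C_{p,q}$. In particular, every closed hypersurface satisfies $\max\Ric\geq n-2$.
\end{theorem}

\noindent {\bf Proof}. Let $x:M\to S^{n+1}$ be a closed hypersurface with $\Ric\leq n-2$. After passing to a double cover if needed, it has a unit normal field $\nu:M\to S^{n+1}$; in particular, $M$ is orientable. We shall count critical points of linear functions on $x$ and on $\nu$, in the manner of Chern and Lashof \cite{C-L}. The two maps have the same critical points but assign them different indices, and the theorem comes from comparing the two sets of Morse inequalities. The three lemmas below hold for all $n\geq 3$.

Let $e_1,\dots,e_n$ be an orthonormal principal frame at a point, so that $d\nu(e_i)=-\lambda_i\,dx(e_i)$, and let $H=\lambda_1+\dots+\lambda_n$. By the Gauss equation, $\Ric(e_i)=n-1+\lambda_i(H-\lambda_i)$. Thus our assumption reads
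\begin{equation} \label{ric}
\lambda_i(\lambda_i-H)\geq 1,\qquad i=1,\dots,n.
\end{equation}

\begin{lemma} \label{signs}
At every point the principal curvatures are non-zero and take both signs. If $\lambda>0$ and $-\mu<0$ are two of them, then $\lambda\mu\geq 1$. This inequality is strict if only one $\lambda_i$ is negative.
\end{lemma}

\noindent {\bf Proof}. By (\ref{ric}), each $\lambda_i$ is non-zero and the sum of the others has the opposite sign. Next, (\ref{ric}) gives
\begin{equation} \label{pair}
\lambda-H\geq \frac1\lambda,\qquad \mu+H\geq\frac1\mu .
\end{equation}
Adding these and dividing by $\lambda+\mu$, we get $\lambda\mu\geq 1$. If $-\mu$ is the only negative curvature then, since $n\geq3$, we have $\lambda-H<\mu$, and so $\lambda\mu>1$.
\proofend

It follows that $\nu$ is an immersion and that the number $q$ of negative principal curvatures is constant. Choose the sign of $\nu$ so that $1\leq q\leq n/2$. Write $\lambda_i=\cot\theta_i$ with $|\theta_i|<\pi/2$, and number the curvatures so that
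$$
\theta_1\leq\dots\leq\theta_q<0<\theta_{q+1}\leq\dots\leq\theta_n .
$$
The $\theta_i$ are continuous functions on $M$. Lemma \ref{signs} says that $|\tan\theta_1|\tan\theta_n\leq1$, that is,
\begin{equation} \label{spread}
\theta_n-\theta_1\leq\frac\pi2 .
\end{equation}
Define $\theta_j$ for all $j\in\Z$ by the rule $\theta_{j+n}=\theta_j+\pi$.

The normal great circles are parameterized by the map
$$
F:M\times(\R/2\pi\Z)\to S^{n+1},\qquad F(z,s)=x(z)\cos s+\nu(z)\sin s .
$$
The vector $\partial F/\partial s$ has unit length and is orthogonal to the vectors
\begin{equation} \label{diff}
dF(e_i)=(\cos s-\lambda_i\sin s)\,dx(e_i)=\frac{\sin(\theta_i-s)}{\sin\theta_i}\,dx(e_i).
\end{equation}
Hence the Jacobian of $F$ has absolute value
$$
J(z,s)=\prod_{i=1}^n\left|\frac{\sin(\theta_i-s)}{\sin\theta_i}\right| .
$$
Put
$$
v_j(z)=\int_{\theta_j}^{\theta_{j+1}}J(z,s)\,ds,\qquad 
V_j=\frac{1}{{\rm vol}(S^{n+1})}\int_M v_j\;d{\rm vol}_x ,
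$$
where $d{\rm vol}_x$ is the volume element induced by $x$. Since $J$ is $\pi$-periodic in $s$, we have $V_{j+n}=V_j$. By the area formula, $V_j$ is the average, over $P\in S^{n+1}$, of the number of solutions of $F(z,s)=P$ with $\theta_j(z)<s<\theta_{j+1}(z)$.

The next lemma is a form of the inequality that Moore \cite{Mo} used for positively curved submanifolds of codimension two.

\begin{lemma} \label{reflect}
At every point, $v_0\geq v_1+\dots+v_{n-1}$. If equality holds, then $\theta_n-\theta_1=\pi/2$, and each of $\theta_1,\dots,\theta_n$ equals $\theta_1$ or $\theta_n$.
\end{lemma}

\noindent {\bf Proof}. Let $\varphi_i=\theta_i-\theta_1$ and $w=\varphi_n$. By (\ref{spread}), $0\leq\varphi_i\leq w\leq\pi/2$. For $0<t<w$,
$$
\sin(\varphi_i+t)=\sin\varphi_i\cos t+\cos\varphi_i\sin t\geq|\sin(\varphi_i-t)| .
$$
The left side is positive, and the inequality is strict unless $\varphi_i$ is $0$ or $\pi/2$. Therefore $J(z,\theta_1-t)\geq J(z,\theta_1+t)$. As $\theta_1-\theta_0=\pi-w\geq w$, we obtain
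$$
v_0\geq\int_0^wJ(z,\theta_1-t)\,dt\geq\int_0^wJ(z,\theta_1+t)\,dt=v_1+\dots+v_{n-1}.
$$
Equality in the first step requires $w=\pi/2$, and equality in the second requires every $\varphi_i$ to be $0$ or $\pi/2$.
\proofend

By Sard's Lemma, almost every $P\in S^{n+1}$ is a regular value of $F$.

\begin{lemma} \label{index}
If $P$ is a regular value of $F$, then $-P\cdot x$ and $-P\cdot\nu$ are Morse functions on $M$. The average numbers $m_i$ of their critical points of index $i$ are
$$
m_0=V_k,\qquad m_i=V_{k-i}+V_{k+i}\quad(0<i<n),
$$
where $k=q$ for the functions $-P\cdot x$, and $k=n$ for the functions $-P\cdot\nu$.
\end{lemma}

\noindent {\bf Proof}. Let $y=F(\cdot,t)$, where $t=0$ in the first case and $t=\pi/2$ in the second. In both cases $\theta_k<t<\theta_{k+1}$ everywhere on $M$. By (\ref{diff}), a point $z$ is critical for $-P\cdot y$ exactly when $P$ lies in the span of $x(z)$ and $\nu(z)$. Then $P=F(z,s)$ for a unique $s\in(t-\pi,t+\pi]$, and since $P$ is regular, $\theta_j(z)<s<\theta_{j+1}(z)$ for some $j$.

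Keep $s$ fixed and differentiate the identity $F(\cdot,s)\cdot dy=0$. We find that the Hessian of $-P\cdot y$ at $z$ is the form $dF(\cdot,s)\cdot dy$. By (\ref{diff}), this form is diagonal, with the non-zero entries
$$
\frac{\sin(\theta_i-s)\sin(\theta_i-t)}{\sin^2\theta_i}.
$$
Such an entry is negative exactly when a point of $\theta_i+\pi\Z$ lies between $s$ and $t$. Thus the index is $|j-k|$. For $|j-k|<n$, the whole interval $(\theta_j,\theta_{j+1})$ lies in $(t-\pi,t+\pi)$, so the critical points with this $j$ have average number $V_j$.
\proofend

Denote by $b_i$ the real Betti numbers of $M$. The Morse inequalities \cite{Mi} hold for every regular $P$, hence for the averages. We need three of them:
\begin{equation} \label{morse}
m_0\geq1,\qquad m_1-m_0\geq b_1-1,\qquad m_2-m_1+m_0\geq b_2-b_1+1 .
\end{equation}
Apply the first to $x$ and the second to $\nu$. By Lemma \ref{index},
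\begin{equation} \label{two}
V_q\geq1,\qquad V_0\leq1+V_1+V_{n-1}.
\end{equation}

Suppose that $q\geq2$. Then the indices $1$, $q$, $n-1$ are distinct, and (\ref{two}) gives
$$
V_0\leq V_1+V_q+V_{n-1}\leq V_1+\dots+V_{n-1}.
$$
The functions $v_j$ are continuous, so equality holds in Lemma \ref{reflect} at every point. Thus there are just two principal curvatures, $\lambda$ of multiplicity $p=n-q$ and $-\mu$ of multiplicity $q$, and $\lambda\mu=1$. The sum of the two inequalities (\ref{pair}) is now an equality, hence so is each of them. This gives $H=\lambda-\mu$, that is, $(p-1)\lambda=(q-1)\mu$. Therefore
$$
\lambda^2=\frac{q-1}{p-1},\qquad \mu^2=\frac{p-1}{q-1}.
$$
By a theorem of Cartan (see \cite{C-R}), a connected hypersurface of $S^{n+1}$ with two distinct constant principal curvatures $\lambda$ and $-\mu$ lies in a product of spheres of radii $(1+\lambda^2)^{-1/2}$ and $(1+\mu^2)^{-1/2}$, whose dimensions are the multiplicities. This product is $C_{p,q}$, and $x(M)$ is open and closed in it.

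It remains to rule out $q=1$. The immersion $\nu$ has unit normal $x$ and principal curvatures $1/\lambda_i$. Hence the curvature operator of the metric induced by $\nu$ has the eigenvalues
\begin{equation} \label{sec}
1+\frac{1}{\lambda_i\lambda_j},\qquad i<j,
\end{equation}
and these are positive by Lemma \ref{signs}. By Myers' theorem, $\pi_1(M)$ is finite, so $b_1=0$. The third inequality in (\ref{morse}), applied to $x$, becomes
\begin{equation} \label{third}
(V_{n-1}+V_3)-(V_0+V_2)+V_1\geq1 .
\end{equation}
If $n\geq5$, then the indices $1$, $3$, $n-1$ are distinct, and the left side is non-positive by Lemma \ref{reflect}, a contradiction. If $n=4$, then $b_3=b_1=0$ and $\chi(M)\geq2$. But the direction of the negative principal curvature is a line field on $M$, so $\chi(M)=0$. Thus $q=1$ is impossible, and Theorem \ref{main} is proved.
\proofend

When $n=3$, we necessarily have $q=1$. Moreover $V_3=V_0$, so (\ref{third}) reduces to the inequality $V_1\geq1$, which we already know. In this dimension we bound $V_1$ from above by the intrinsic curvature of the Gauss image.

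\begin{theorem} \label{three}
Every closed hypersurface of $S^4$ satisfies $\max\Ric>2/3$.
\end{theorem}

\noindent {\bf Proof}. Suppose that $\Ric\leq2/3$, and keep the notation above. The right side of (\ref{ric}) may now be replaced by $4/3$. Put
$$
a=-\tan\theta_1,\qquad b=\tan\theta_2,\qquad c=\tan\theta_3 ,
$$
so that $a>0$ and $0<b\leq c$. For $i=3$, the improved inequality (\ref{ric}) gives
$$
\frac1a\geq\frac1b+\frac{4c}{3}\geq\frac1b+\frac{4b}{3}\geq\frac{4}{\sqrt3}.
$$
Consequently,
\begin{equation} \label{abc}
ab\leq ac<\frac34,\qquad a\leq\frac{\sqrt3}{4}.
\end{equation}
Let $g$ be the metric induced by $\nu$. By (\ref{sec}), its curvature operator has the eigenvalues $1-ab$, $1-ac$ and $1+bc$, all greater than $1/4$. So the universal cover of $M$ is compact, and we may assume that $M$ is simply connected.

\begin{lemma} \label{lower}
We have $\displaystyle\int_M(1+bc)\,d{\rm vol}_g\geq8\pi^2$.
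\end{lemma}

\noindent {\bf Proof}. Let $u=\theta_2-\theta_1$ and $w=\theta_3-\theta_1$. Since $d{\rm vol}_g=|\lambda_1\lambda_2\lambda_3|\,d{\rm vol}_x$, we have $v_1\,d{\rm vol}_x=I\,d{\rm vol}_g$, where
$$
I\cos\theta_1\cos\theta_2\cos\theta_3=\int_0^u\sin t\,\sin(u-t)\sin(w-t)\,dt .
$$
Expand $\sin(w-t)$ and use the formulas
\begin{align*}
\int_0^u\sin t\cos t\,\sin(u-t)\,dt&=\frac{\sin u\,(1-\cos u)}{3},\\
\int_0^u\sin^2t\,\sin(u-t)\,dt&=\frac{(1-\cos u)^2}{3}.
\end{align*}
The integral turns out to be $(1-\cos u)(\cos(w-u)-\cos w)/3$. Here $\cos w\geq0$ by (\ref{spread}), and $\cos(w-u)=(1+bc)\cos\theta_2\cos\theta_3$. Hence
$$
I\leq\frac{1+bc}{3}\cdot\frac{1-\cos u}{\cos\theta_1}.
$$
We claim that the last factor is at most $1$. Since $\cos u=(1-ab)\cos\theta_1\cos\theta_2$, this is equivalent to
$$
\left(\sqrt{1+a^2}-1\right)\sqrt{1+b^2}\leq1-ab .
$$
By (\ref{abc}), the right side exceeds $1/4$, while the left side is at most
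$$
\frac a2\sqrt{a^2+a^2b^2}\leq\frac{\sqrt3}{8}\sqrt{\frac3{16}+\frac9{16}}=\frac3{16}.
$$
Thus $I\leq(1+bc)/3$. On the other hand, $V_1\geq1$ by (\ref{two}), which means that $\int_MI\,d{\rm vol}_g\geq{\rm vol}(S^4)=8\pi^2/3$.
\proofend

The opposite estimate comes from applying the Chern--Gauss--Bonnet formula to an expanding Ricci soliton. This method is due to Ge, Li and Li \cite{G-L-L}, see also \cite{Xu}; we give the argument in the case that we need.

\begin{lemma} \label{upper}
If $(M,h)$ is a closed simply connected $3$-manifold with sectional curvature greater than $1$, then $\displaystyle\int_M(\Scal_h-2)\,d{\rm vol}_h\leq8\pi^2$.
\end{lemma}

\noindent {\bf Proof}. In dimension three all bivectors are decomposable, so the curvature operator of $h$ is also greater than $1$. For such a simply connected closed manifold, Deruelle \cite[Theorem 1.3]{De} constructs a complete manifold $(Y,G)$ with non-negative curvature operator and a function $f$ on it with $\nabla^2f=\Ric_G+G/2$, which is asymptotic to the cone over $M$ in the following sense. The complement of a compact set in $Y$ is identified with $(r_0,\infty)\times M$; there $f=r^2/4$, and the $l$-th covariant derivative of $G-(dr^2+r^2h)$ is $O(r^{-2-l})$ for every $l\geq0$.

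The function $f$ is proper and strictly convex. Hence, for large $r$, the set $Y_r=\{f\leq r^2/4\}$ is a $4$-ball. The Chern--Gauss--Bonnet formula \cite{Ch1} reads
$$
1=\int_{Y_r}\Omega+\frac1{4\pi^2}\int_{\partial Y_r}
\left(k_1K_{23}+k_2K_{13}+k_3K_{12}-k_1k_2k_3\right).
$$
Here $\Omega$ is the Euler form, the $k_i$ are the principal curvatures of the boundary, positive for a Euclidean ball, and the $K_{ij}$ are the intrinsic curvatures of its principal planes. On a $4$-manifold of non-negative sectional curvature, $\Omega\geq0$ \cite{Ch2}. So the integral over $\partial Y_r$ is at most $4\pi^2$.

This integral does not change when $G$ is replaced by $r^{-2}G$. After this rescaling, as $r\to\infty$, the metric of the boundary tends to $h$ in $C^2$, and all $k_i$ tend to $1$. In the limit, $\int_M(\Scal_h/2-1)\,d{\rm vol}_h\leq4\pi^2$.
\proofend

Lemma \ref{upper}, applied to $h=g/4$, gives
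$$
\int_M\left(\Scal_g-\frac12\right)d{\rm vol}_g\leq16\pi^2 .
$$
However, by (\ref{abc}),
$$
\Scal_g=2(1-ab)+2(1-ac)+2(1+bc)>1+2(1+bc),
$$
and Lemma \ref{lower} shows that the same integral exceeds $16\pi^2$. This contradiction proves Theorem \ref{three}.
\proofend

Together, the two theorems show that for $n\geq3$ no closed $n$-manifold of non-positive Ricci curvature can be isometrically immersed in $S^{n+1}$. The bounds $\max\Ric\geq n-2$ for $n\geq4$ and $\max\Ric\geq2/3$ for $n=3$ also hold for $C^2$ immersions, with $\Ric$ defined by the Gauss equation, because such an immersion is a $C^2$ limit of smooth ones.

We do not know whether $2/3$ can be replaced by $1$ in Theorem \ref{three}. Two examples bear on this question. The first shows that no larger constant is possible.

\begin{example} \label{product}
{\rm The product $S^1(\sqrt{1-r^2})\times S^2(r)\subset S^4$ has Ricci eigenvalues $0$, $r^{-2}$, $r^{-2}$. Letting $r\to1$, we see that the infimum of $\max\Ric$ over all closed hypersurfaces of $S^4$ lies between $2/3$ and $1$.}
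\end{example}

One might hope to reach the constant $1$ by topology alone, since a counterexample would lift to a closed simply connected hypersurface whose second fundamental form is everywhere non-degenerate and indefinite. In $\R^4$ there is no such hypersurface, as the point farthest from the origin shows. In $S^4$ there is one.

\begin{example} \label{cartan}
{\rm The tube of radius $t\in(0,\pi/6)$ about the Veronese surface in $S^4$ is one of Cartan's isoparametric hypersurfaces, see \cite{C-R}. It is finitely covered by $S^3$, and its principal curvatures are $\cot\theta_i$ with
$$
\theta_1=t-\frac\pi3,\qquad\theta_2=t,\qquad\theta_3=t+\frac\pi3 .
$$
One of them is negative and two are positive. Here $\theta_3-\theta_1=2\pi/3$, so what fails is the metric condition (\ref{spread}).}
\end{example}

\begin{thebibliography}{99}

\bibitem{C-R} T. Cecil, P. Ryan. Geometry of hypersurfaces. Springer, 2015.

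\bibitem{Ch1} S.-S. Chern. On the curvatura integra in a Riemannian manifold. Ann. of Math. 46 (1945), 674--684.

\bibitem{Ch2} S.-S. Chern. On curvature and characteristic classes of a Riemann manifold. Abh. Math. Sem. Univ. Hamburg 20 (1955), 117--126.

\bibitem{C-L} S.-S. Chern, R. Lashof. On the total curvature of immersed manifolds. Amer. J. Math. 79 (1957), 306--318.

\bibitem{De} A. Deruelle. Smoothing out positively curved metric cones by Ricci expanders. Geom. Funct. Anal. 26 (2016), 188--249; arXiv:1502.07921.

\bibitem{Ef} N. Efimov. Generation of singularities on surfaces of negative curvature. Mat. Sbornik 64 (1964), 286--320.

\bibitem{G-L-L} J. Ge, C. Li, R. Li. Total scalar curvature under a curvature operator lower bound. arXiv:2609.19851.

\bibitem{H-V} T. Hasanis, T. Vlachos. Ricci curvature and minimal submanifolds. Pacific J. Math. 197 (2001), 13--24.

\bibitem{Lo} J. Lohkamp. Metrics of negative Ricci curvature. Ann. of Math. 140 (1994), 655--683.

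\bibitem{Mi} J. Milnor. Morse theory. Princeton Univ. Press, 1963.

\bibitem{Mo} J. D. Moore. Codimension two submanifolds of positive curvature. Proc. Amer. Math. Soc. 70 (1978), 72--74.

\bibitem{Sm} B. Smyth. Efimov's inequality and other inequalities in a sphere. Geometry and topology of submanifolds, IV. World Scientific, 1992.

\bibitem{S-X} B. Smyth, F. Xavier. Efimov's theorem in dimension greater than two. Invent. Math. 90 (1987), 443--450.

\bibitem{Xu} G. Xu. Integral of scalar curvature: sharp asymptotic bounds and rigidity. arXiv:2609.26357.

\end{thebibliography}

\end{document}
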